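# Entropy production and approach to equilibrium for the Kadanoff–Baym equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an H-theorem for the two-time Kadanoff–Baym equations of an isolated Sachdev–Ye–Kitaev system, with no gradient expansion and no weak coupling assumption. If correlations decay rapidly and uniformly in the relative time, the collision integral tends to zero in mean square. Along a set of times of density one, the solution then approaches the thermal solutions of the same energy. The initial departure from equilibrium may be arbitrarily large. We verify the decay condition when there is no quadratic term and the system is prepared near infinite temperature. This gives an unconditional thermalization theorem for every even interaction order $q\ge4$.

## 1. Introduction

The equations of Kadanoff and Baym [KB] have been the standard description of quantum kinetics beyond the Boltzmann equation for more than sixty years. They conserve energy and retain the whole history of the system. Their numerical solutions are nevertheless seen to relax to thermal equilibrium [D, BC, EKSS]. For the Boltzmann equation such relaxation is explained by the H-theorem. For the Kadanoff–Baym equations, H-theorems have been obtained only after expanding in time gradients [IKV, Ki, NO], which presumes that the state changes slowly on the scale of the memory. In a strongly coupled system there is no such separation of scales.

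We give an H-theorem for the unexpanded equations in the basic strongly coupled example, the Sachdev–Ye–Kitaev (SYK) model, and deduce the approach to equilibrium.

### 1.1. The equations

Let $q$ range over a fixed finite set of even positive integers. A *protocol* consists of real couplings $j_q(t)$ and a *reservoir vector* $\zeta(t)$ in a separable complex Hilbert space. All are bounded and piecewise Lipschitz, with finitely many pieces. Inner products are antilinear in the first argument.

The unknown is a continuous kernel on $[0,\infty)^2$ with $G(s,t)=\overline{G(t,s)}$ and $G(t,t)=1$, satisfying
$$\partial_tG(t,s)=\int_0^s\Sigma(t,u)A(u,s)\,du-\int_0^t\Gamma(t,u)G(u,s)\,du. \tag{1.1}$$
Here $A=\operatorname{Re}G$, $\Gamma=\operatorname{Re}\Sigma$, and
$$\Sigma(t,s)=\langle\zeta(t),\zeta(s)\rangle+\Sigma^0(t,s),\qquad \Sigma^0(t,s)=\sum_qj_q(t)j_q(s)G(t,s)^{q-1}. \tag{1.2}$$
Up to normalization of the couplings, these are the equations of [EKSS] for $G=2iG^>$, with a reservoir added. The system starts at infinite temperature, and the reservoir may be used to cool it. There is a unique global solution (§2.1). The real part of (1.1) is
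$$\partial_tA(t,s)=-\int_s^t\Gamma(t,u)A(u,s)\,du. \tag{1.3}$$

We call the system *isolated after time $t_1$* if $\zeta(t)=0$ and $j_q(t)=J_q$ for $t\ge t_1$, with $J_q\neq0$ for some $q\ge4$. Its *energy*
$$E=\sum_q\frac{J_q}{q}\int_0^tj_q(s)\operatorname{Im}\big[G(t,s)^q\big]\,ds$$
is then constant for $t>t_1$. Indeed $\dot E=\operatorname{Im}\int_0^t\Sigma(t,s)\partial_tG(t,s)\,ds$. Each of the two integrals in (1.1) contributes $\iint\Gamma(t,u)A(u,s)\operatorname{Im}\Sigma(t,s)\,du\,ds$, so they cancel.

### 1.2. Thermal solutions

A *thermal solution* is a rapidly decaying stationary solution of (1.1) and (1.2), with $\zeta=0$, $j_q=J_q$ and lower limits $-\infty$, which satisfies the Kubo–Martin–Schwinger (KMS) condition
$$G(t,s)=\int e^{-i\omega(t-s)}\Big(1+\tanh\frac{\beta\omega}{2}\Big)\,d\mu(\omega). \tag{1.4}$$
Here $\mu$ is an even probability measure and $\beta\in\mathbb R$.

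For $\tau\in\mathbb R^q$ and $s$ large, define the *collision integral*
$$\Theta_\tau(s)=\operatorname{Im}\int\prod_{a=1}^qG(s+\tau_a,t)\,dt. \tag{1.5}$$
For stationary $G$, its Fourier transform in $\tau$ is proportional to the usual gain minus loss term on the energy shell.

We use the following condition.

> **Fading memory condition** (FMC): *For every $k$, $\ \sup_{t,s\ge0}(1+|t-s|)^k|G(t,s)|<\infty$.*

It concerns only the relative time. It does not assume that $G$ becomes stationary or varies slowly with $t+s$.

**Theorem 1.1.** *Suppose the system is isolated after time $t_1$ and $G$ satisfies the FMC.*

1. *If $J_q\ne0$ and $\tau\in\mathbb R^q$, then $T^{-1}\int^T|\Theta_\tau(s)|^2\,ds\to0$ as $T\to\infty$.*
2. *There is a set of times of density one with the following property. Every sequence $t_k\to\infty$ in this set has a subsequence along which $G(t_k+t,t_k+s)$ converges locally uniformly to a thermal solution of energy $E$.*

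**Theorem 1.2.** *Let $j_q\equiv J_q$, not all zero, with $J_2=0$, and fix $t_1$. There is $\zeta_0>0$ such that, if $\zeta$ vanishes after $t_1$ and $\sup\|\zeta\|\le\zeta_0$, then $|G(t,s)|\le Ce^{-\lambda|t-s|}$ for some $C,\lambda>0$. In particular, both conclusions of Theorem 1.1 hold.*

*Remarks:* i.) Theorem 1.1 has no smallness assumption, but it is conditional. We do not prove the FMC for general preparations. In this respect it resembles the theorem of Desvillettes and Villani for the Boltzmann equation [DV], which assumes uniform a priori bounds. ii.) We obtain no rate, we do not remove the exceptional times, and we do not address uniqueness of the thermal solution at a given energy.

### 1.3. The entropy

The entropy we use is not a functional of $G$. Multiply each $j_q$ by $\sqrt{1-\varepsilon}$, and restore the missing self-energy $\varepsilon\Sigma^0$ by a bath of free fermions. This leaves $G$ *exactly* unchanged.

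We approximate the new model by $N$ interacting sites, each with its own bath. The entropy of the baths cannot exceed $O(N)$, however long the evolution runs. On the other hand, we show that it grows at a rate of order $\varepsilon N$ while the collision integral is nonzero. The sign of this rate comes from the fact that the bath correlation is a power of $G$ itself.

### 1.4. Relation to earlier work

**1.4.1. Kinetic entropies.** Ivanov, Knoll and Voskresensky [IKV], Kita [Ki], and Nishiyama and Ohnishi [NO] derive entropy currents to first order in gradients. The first of these works includes memory corrections at that order. Their production terms have the form $(x-y)\log(x/y)$, an operator version of which appears in §3.4.

**1.4.2. The SYK model.** Thermalization of (1.1) has been studied numerically [EKSS, BJS]. Exact solutions are known in the limit $q\to\infty$ [EKSS, LK, L]. The rigorous mixing result of [CZZ] concerns a dissipative Gibbs sampler. We know of no earlier proof of thermalization for the isolated quartic equations. Vanishing of (1.5) resembles the stability condition from which Haag, Kastler and Trych-Pohlmeyer derive the KMS property [HKT]. They assume stationarity, whereas we must prove it.

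**1.4.3. Conservative extensions.** The extension in §2.1 is a time dependent form of the skew-symmetric block extension of Figotin and Schenker [FS]. The coupling in §3.1 is a sampled and regularized form of their square root coupling. Bath representations of two-time self-energies appear in [GBEK], and §2.2 is a cavity argument of the kind reviewed in [GKKR]. Appendix A uses Kosaki's variational formula [Ko] and a low occupation variant of the entangling rate bounds studied by Bravyi [Br].

### 1.5. Plan of the paper

Section 2 constructs the Hamiltonian model. Sections 3 and 4 prove the two parts of Theorem 1.1, and Section 5 proves Theorem 1.2. The appendices contain a.) two entropy inequalities and b.) the decay of the infinite temperature solution.

## 2. Construction of a Hamiltonian model

### 2.1. A single site

Suppose first that $\Sigma(t,s)=\langle\xi(t),\xi(s)\rangle$ is given, with $\xi(t)\in\mathfrak h$ bounded and piecewise continuous. Adjoin a unit vector $e_0\perp\mathfrak h$, and give $\mathbb Re_0\oplus\mathfrak h$ the real inner product $(\cdot,\cdot)=\operatorname{Re}\langle\cdot,\cdot\rangle$. Define orthogonal maps $O(t)$ by
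$$\dot O=O\mathcal L,\qquad O(0)=1,\qquad \mathcal L(t)f=\xi(t)(e_0,f)-e_0(\xi(t),f). \tag{2.1}$$
Set $\psi(t)=O(t)e_0$ and $G(t,s)=\langle\psi(t),\psi(s)\rangle$. Then
$$O(t)f=f-\int_0^t\psi(s)(\xi(s),f)\,ds\qquad(f\in\mathfrak h), \tag{2.2}$$
$$\psi(t)=A(t,0)e_0+\int_0^tA(t,s)\xi(s)\,ds. \tag{2.3}$$
For (2.3), differentiate the $\mathfrak h$ component of $O(s)^{-1}\psi(t)$ in $s$. Since $\dot\psi=O\xi$, these identities give (1.1). The kernel $G$ is positive definite, bounded by $1$, and Lipschitz.

Integrating (1.1) from the diagonal and using Gronwall's lemma, we find for two self-energies and $t\le T$ that
$$\sup_{[0,t]^2}|G-G'|\le C_T\int_0^t\sup_{[0,u]^2}|\Sigma-\Sigma'|\,du. \tag{2.4}$$
The map (1.2) preserves positive definiteness. Hence Picard iteration gives a unique global solution of (1.1) and (1.2), and it has the form just described.

**Lemma 2.1.** *(a) If the system is isolated after $t_1$, then $\|\psi^{(k)}(t)\|\le C^kk!$ for $t>t_1$.*

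*(b) Suppose that $j_q(t_*+u)=-j_q(t_*-u)$ and $\|\zeta(t_*\pm u)\|\le\delta$ for $0<u<W$. Then $\|\psi(t_*+u)-\psi(t_*-u)\|\le C\delta e^{Cu}$ for $u\le W$, with $C$ independent of $t_*$.*

*Proof.* (a) For $t>t_1$, the curves $\xi(t)$ and $\bigoplus_qJ_q\psi(t)^{\otimes(q-1)}$ have the same Gram kernel. A fixed partial isometry therefore maps the second to the first. So (2.1) is an autonomous polynomial equation in a Banach space, and $\|O\|=1$. Its solution is analytic with uniform bounds.

(b) By (1.2),
$$\|\xi(t_*+u)+\xi(t_*-u)\|\le2\delta+C\|\psi(t_*+u)-\psi(t_*-u)\|.$$
The left side equals the norm of $\frac{d}{du}\big[O(t_*+u)O(t_*-u)^{-1}\big]$. Apply Gronwall's lemma to $\|O(t_*+u)-O(t_*-u)\|$. ∎

On fermionic Fock space write $\varphi(f)=a(f)+a^*(f)$. The Hamiltonian $\frac i2\varphi(e_0)\varphi(\xi(t))$ evolves $\varphi(e_0)$ into $\varphi(\psi(t))$. Thus $G$ is its vacuum two-point function.

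### 2.2. A finite system

Consider the hypertree in which every site lies in $d$ edges of each size $q$. Its sites are the elements of a free product of cyclic groups, and its edges are the cosets of the factors. This group is residually finite. Hence there are finite hypergraphs, with $N$ sites say, which agree with the hypertree on arbitrarily large balls about every site.

At site $i$ place a fermion mode $c_i$, and set $\gamma_i=c_i+c_i^*$. These $N$ modes form the *system*. Each site also carries an ancilla mode and a copy of the reservoir, with fields $\varphi_i$. The initial vector $\Omega$ is an even product state. In it each $c_i$ is maximally entangled with its ancilla, and the reservoirs are empty.

For an edge $\mathsf e$ of size $q$, let $\gamma_{\mathsf e}$ be $i^{q/2}$ times the product of its $\gamma$'s, in any order. The Hamiltonian is
$$H(t)=\frac i2\sum_{k}\gamma_k\varphi_k(\zeta(t))+\frac1{2\sqrt d}\sum_{\mathsf e}j_{|\mathsf e|}(t)\gamma_{\mathsf e}.$$
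A reservoir mode at site $i$ evolves according to
$$a_i(f)(t)\,\Omega=-\frac12\int_0^t\langle f,\zeta(s)\rangle\,\gamma_i(s)\Omega\,ds. \tag{2.5}$$

**Proposition 2.2.** *Let first the radius of the balls and then $d$ tend to infinity. Then $\langle\gamma_i(t)\Omega,\gamma_i(s)\Omega\rangle\to G(t,s)$, uniformly in $i$ and locally uniformly in time.*

*Proof.* For bounded even interactions on a graph of bounded degree, the Lieb–Robinson bound [NSY] shows that $\gamma_i(t)$ is approximated in norm by its evolution in a large ball. So we may work on the hypertree, at a site $0$.

Write $\gamma_{\mathsf e}=i\gamma_0\eta_{\mathsf e}$ for $\mathsf e\ni0$, and pass to the interaction picture with respect to all terms not containing $\gamma_0$. The remaining Hamiltonian is $\frac i2\gamma_0Y(t)$, where
$$Y(t)=\varphi_0(\zeta(t))+d^{-1/2}\sum_{\mathsf e\ni0}j_{|\mathsf e|}(t)\eta_{\mathsf e}(t).$$
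The $\eta_{\mathsf e}(t)$ are odd self-adjoint unitaries belonging to disjoint, independent branches. In particular $Y(t)^2=\|\zeta(t)\|^2+\sum_qj_q(t)^2$.

Let $G_d^{(q)}$ be the two-point function at a site from which one edge of size $q$ has been removed. Then $Y$ has two-point function (1.2), with $G^{q-1}$ replaced by $(G_d^{(q)})^{q-1}$. Each fixed moment of $Y$ obeys the fermionic Wick rule up to $O(1/d)$. Indeed, terms containing some edge an odd number of times vanish, and terms containing an edge four or more times have total weight $O(1/d)$.

The Dyson series converges uniformly in $d$. Hence the two-point function at $0$ is, up to $o(1)$, that of §2.1 for this self-energy. The same holds for each $G_d^{(q)}$. Now (2.4) and Gronwall's lemma show that all these functions converge to $G$. ∎

## 3. Entropy production

In this section and the next we assume the hypotheses of Theorem 1.1. For complex measures $u,z$ write $G[u,z]=\iint\overline{u(dt)}\,G(t,s)\,z(ds)$, and define $\bar G[u,z]$ in the same way from the conjugate kernel. Set
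$$\mathcal F_r(u,z)=2\operatorname{Re}G[z,u]-(\bar G+rG)[z,z]-\frac{G[u,u]}{1+r}. \tag{3.1}$$

Fix $L\ge1$ and $r_0>1$. A *test family* is a measurable family of finitely supported measures $z_r(s)$ on $[0,\infty)$, indexed by $r>0$ and $s\ge0$, such that:

- $z_r(s)$ is supported within distance $L$ of $s$;
- its total variation is at most $C/(1+r)$;
- $z_r(s)=\delta_s/(1+r)$ for $r\notin[1/r_0,r_0]$.

The associated kernel is
$$k(t,s)=\int_0^\infty\Big\{G[z_r(t),\delta_s]+G[\delta_t,z_r(s)]-(\bar G+rG)[z_r(t),z_r(s)]-\frac{G(t,s)}{1+r}\Big\}\,dr.$$
For $r\notin[1/r_0,r_0]$ the integrand is $(G-\bar G)(t,s)/(1+r)^2$. Thus $k$ is well defined and decays rapidly in $t-s$.

**Proposition 3.1.** *For every test family,*
$$\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_0^T\Sigma^0(t,s)k(t,s)\,dt\,ds\le0.$$

The proof occupies §§3.1–3.3. Let $\varepsilon$ be small, and set
$$\ell=\log(1/\varepsilon),\qquad h=\ell^{-0.6},\qquad\kappa=\ell^{-0.92},\qquad W=\ell^{0.96}.$$
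Constants are independent of $T$, and of $\varepsilon$ unless written $C_\varepsilon$. We write $O(\ell^{-\infty})$ for a quantity smaller than every power of $1/\ell$.

### 3.1. Bath modes localized in time

Write $\Sigma^0(t,s)=\langle\chi(t),\chi(s)\rangle$, where $\chi=\bigoplus_qj_q\psi^{\otimes(q-1)}$. Let $s_m=mh$ run through the multiples of $h$ in $[t_1,T]$. Let $\Upsilon$ map the $m$-th coordinate vector to $\chi(s_m)$, and define
$$v(t)=(\Upsilon^*\Upsilon+h^2)^{-1/2}\Upsilon^*\chi(t),\qquad \chi_{\rm rem}(t)=h(\Upsilon\Upsilon^*+h^2)^{-1/2}\chi(t).$$
Then
$$\Sigma^0(t,s)=\sum_m\overline{v_m(t)}v_m(s)+\langle\chi_{\rm rem}(t),\chi_{\rm rem}(s)\rangle. \tag{3.2}$$

**Lemma 3.2.** *We have $\int_0^T\|\chi_{\rm rem}\|^2\le C(1+h^2T)$. For every $p\geq 0$,*
$$\sum_m(1+\kappa|s_m-t|)^{2p}|v_m(t)|^2\le C_p\ell^2.$$

*Proof.* Clearly $\|\chi_{\rm rem}(s_m)\|\le h$. Also $\chi_{\rm rem}$ is Lipschitz after $t_1$, uniformly in $h$. This gives the first bound.

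For the second we use the Combes–Thomas method [CT]. Let $M=\Upsilon^*\Upsilon=(\Sigma^0(s_m,s_{m'}))$, and let $w$ be the diagonal matrix with entries $(1+\kappa|s_m-t|)^p$. Since
$$\frac{w_m}{w_{m'}}+\frac{w_{m'}}{w_m}-2\le C_p\kappa^2(1+|s_m-s_{m'}|)^{p+2},$$
the Schur test shows that the Hermitian part of $wMw^{-1}$ is at least $-C_p\kappa^2/h\ge-h^2/2$. Hence
$$\|w(M+h^2+y)^{-1}w^{-1}\|\le(h^2/2+y)^{-1},\qquad y\ge0.$$
Integrating against $dy/(\pi\sqrt y)$ gives $\|w(M+h^2)^{-1/2}w^{-1}\|\le\sqrt2/h$. Finally, $\|w\Upsilon^*\chi(t)\|\le C_ph^{-1/2}$, and $h^{-3/2}\le\ell$. ∎

In particular,
$$\int|v_m|\le C\ell^2,\qquad\int_{|t-s_m|\ge W/2}|v_m(t)|\,dt=O(\ell^{-\infty}). \tag{3.3}$$

### 3.2. An upper bound on the entropy

On $[0,T]$ take the protocol with couplings $\sqrt{1-\varepsilon}\,j_q$ and reservoir vector $\zeta\oplus\sqrt\varepsilon\,v\oplus\sqrt\varepsilon\,\chi_{\rm rem}$. By (3.2) and uniqueness, its solution is $G$.

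We use the corresponding finite system. For fixed $\varepsilon$ and $T$, only finitely many protocols will occur below. We take the hypergraph so large that the errors in Proposition 2.2 are absorbed by the error terms displayed.

Let $S(B,t)$ be the von Neumann entropy of a set of modes $B$ at time $t$. The coordinates of $v$ give modes $b_{m,i}$ at site $i$. Call $m$ *interior* if $t_1+W\le s_m\le T-W$. All but $C_\varepsilon$ indices are interior. Let $B$ consist of the $b_{m,i}$ with $m$ interior.

**Lemma 3.3.** *For $t\le T$, we have $N^{-1}S(B,t)\le C_\varepsilon+C\varepsilon\ell^{-0.2}T$.*

*Proof.* The total state is pure, so we may bound the entropy of the complement of $B$ by subadditivity. The system, the ancillas and the non-interior modes contribute at most $C_\varepsilon N$. A mode with occupation $\nu$ contributes at most $\nu\log(e/\nu)$.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\int_0^T|\chi_{\rm rem}\rangle\langle\chi_{\rm rem}|\,dt$. Approximation by step functions gives $\sum_{j>n}\lambda_j\le CT^3/n^2$, so $\lambda_n\le C(T/n)^3$. Since $G$ is bounded on $L^2$, (2.5) shows that the corresponding modes have occupations $\nu_n\le C\varepsilon\lambda_n$.

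For $n\le T/\varepsilon$ use $\nu\log(e/\nu)\le3\ell\nu+\varepsilon^3$. For $n>T/\varepsilon$ use $\nu\log(e/\nu)\le C\nu^{2/3}$. By Lemma 3.2 the sum over $n$ is at most
$$C\varepsilon\ell(1+h^2T)+C\varepsilon^{5/3}T.$$
The same eigenvalue estimate on $[0,t_1]$ bounds the entropy of the original reservoir by $C$ per site. ∎

### 3.3. A lower bound on the entropy

For interior $m$, let $B_m$ consist of the modes of $B$ with index at most $m$, and put $T_m=s_m+W$. We estimate $S(B_m,T_m)-S(B_{m-1},T_{m-1})$ in two steps.

*The old modes.* For $t\ge T_{m-1}$, each $\gamma_i$ couples to a single linear combination of the modes of $B_{m-1}$. By Lemma 3.2 the strength is $\sqrt\varepsilon\,O(\ell^{-\infty})$. That combination has occupation at most $C\varepsilon$, by (2.5), (3.2) and the boundedness of $G$ and $\Sigma^0$ on $L^2$. Lemma A.2 gives
$$|S(B_{m-1},T_m)-S(B_{m-1},T_{m-1})|\le N\varepsilon\,O(\ell^{-\infty}). \tag{3.4}$$

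*The new modes.* At time $T_m$ we add the modes $b=b_{m,i}$ one at a time. By purity, each addition changes the entropy by $S(\mathcal C)-S(b\,\mathcal C)$. Here $\mathcal C$ is the set of all modes remaining after $b$ has been added, and it contains the system. To apply Lemma A.1 we need operators of the system at time $T_m$ that imitate $\gamma_i(s)$ for earlier $s$.

Continue the protocol after $T_m$ with the signs of the couplings reversed and with no reservoir. Let $V(u)$ be the resulting propagator over a time $u$, and set
$$\tilde\gamma_i(s)=V(T_m-s)^*\gamma_iV(T_m-s),\qquad |s-s_m|\le W.$$
This is an odd self-adjoint unitary of the system. Its Heisenberg form at time $T_m$ is $\gamma_i(2T_m-s)$. By Proposition 2.2 and Lemma 2.1(b),
$$\|\gamma_i(2T_m-s)\Omega-\gamma_i(s)\Omega\|\le C\sqrt\varepsilon\,e^{CW}\le\varepsilon^{1/3}. \tag{3.5}$$

Write $\tilde\gamma_i(z)=\int\tilde\gamma_i\,dz$, and take
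$$x=-\frac{\sqrt\varepsilon}2\int_{|s-s_m|\le W/2}v_m(s)\tilde\gamma_i(s)\,ds,\qquad y_r=-\frac{\sqrt\varepsilon}2\int_{|s-s_m|\le W/2}v_m(s)\tilde\gamma_i(z_r(s))\,ds.$$
By (2.5), (3.3) and (3.5), Lemma A.1 applies with $M=C\sqrt\varepsilon\,\ell^2$ and $\delta=\sqrt\varepsilon\,O(\ell^{-\infty})$. The same estimates give
$$Q_r=\frac\varepsilon4\,\mathcal F_r\Big(v_m\,ds,\int_0^T v_m(s)z_r(s)\,ds\Big)+\frac{\varepsilon\,O(\ell^{-\infty})}{1+r}.$$
Choose $r_*=\varepsilon^{-2}$. The integral of $\mathcal F_r$ over $r>r_*$ is $O(\ell^4\varepsilon^2)$. Summing over $i$, we obtain
$$\frac{S(B_m,T_m)-S(B_{m-1},T_m)}N\ge\frac\varepsilon4\int_0^T\!\!\int_0^T\overline{v_m(t)}k(t,s)v_m(s)\,dt\,ds-\varepsilon\,O(\ell^{-\infty}). \tag{3.6}$$

Now sum (3.4) and (3.6) over the at most $T/h$ interior indices. Including the other indices on the right costs $C_\varepsilon$. By Lemma 3.2, the last term of (3.2) contributes at most $C(1+h^2T)$ to $\iint\Sigma^0k$. Comparison with Lemma 3.3 gives
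$$\frac\varepsilon4\int_0^T\!\!\int_0^T\Sigma^0k\le C_\varepsilon+C\varepsilon\ell^{-0.2}T.$$
Divide by $\varepsilon T$, let $T\to\infty$, and then let $\varepsilon\to0$. This proves Proposition 3.1. ∎

### 3.4. The collision integral

We now choose the test family. Divide $[t_1,\infty)$ into blocks $I$ of length $L$. Let $\mathcal H_I$ be the Hilbert space generated by the $\delta_t$, $t\in I$, with $\langle\delta_t,\delta_s\rangle=A(t,s)$. Since $G+\bar G=2A$, there is an operator $0\le n\le1$ such that
$$G(t,s)=2\langle\delta_t,n\delta_s\rangle,\qquad\bar G(t,s)=2\langle\delta_t,\bar n\delta_s\rangle,\qquad\bar n:=1-n. \tag{3.7}$$
Complex conjugation of measures exchanges $n$ and $\bar n$.

For $s\in I$ and $r\in[1/r_0,r_0]$, consider first the vectors $z_r(s)=n(\bar n+rn)^{-1}\delta_s$. They have norm at most $r_0$. With this choice $k(t,s)=2\langle\delta_t,\phi(n)\delta_s\rangle$ on $I^2$, where
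$$\phi(n)=2n-1+\int_{1/r_0}^{r_0}\frac{(2n-1)^2\,dr}{(1+r)^2(\bar n+rn)}.$$
The function $\phi$ is continuous on $[0,1]$, and it increases to $n\log(n/\bar n)$ as $r_0\to\infty$.

Put $X_q=\int_I\delta_t^{\otimes q}\,dt$. By the FMC, $\|X_q\|^2\le CL$. We have
$$\iint_{I^2}\Sigma^0k=\sum_q2^qJ_q^2\big\langle X_q,\ \phi(n)\otimes n^{\otimes(q-1)}X_q\big\rangle.$$
The vector $X_q$ is invariant under permutations and under conjugation. So its joint spectral measure on $[0,1]^q$ is invariant under permutations and under $(n_a)\mapsto(\bar n_a)$. We may therefore replace the integrand by
$$\frac1{2q}\sum_a\Big[\phi(n_a)\prod_{b\ne a}n_b+\phi(\bar n_a)\prod_{b\ne a}\bar n_b\Big].$$

Let $x=\prod n_a$ and $y=\prod\bar n_a$. As $r_0\to\infty$, this expression increases to $\frac1{2q}(x-y)\log(x/y)$. The limit is $0$ if $x=y=0$, and $+\infty$ if exactly one of $x,y$ vanishes. In all cases it is at least $(x-y)^2/2q$. Given $\delta>0$, compactness of $[0,1]^q$ provides an $r_0$ for which the expression is everywhere at least $(x-y)^2/2q-\delta$.

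Fix $q$ with $J_q\neq0$, and $\tau\in\mathbb R^q$. Let $I'$ be the set of $s\in I$ with all $s+\tau_a\in I$. For $s\in I'$, let $\Theta^I(s)$ be (1.5) with $t$ restricted to $I$. Then
$$2i\,\Theta^I(s)=2^q\Big\langle\bigotimes_a\delta_{s+\tau_a},\ (n^{\otimes q}-\bar n^{\otimes q})X_q\Big\rangle.$$
By the FMC, the Gram kernel of the vectors on the left is bounded on $L^2(I')$, uniformly in $I$ and $L$. Consequently
$$\iint_{I^2}\Sigma^0k\ge c\int_{I'}|\Theta^I|^2-C\delta L, \tag{3.8}$$
with $c,C$ independent of $I$, $L$ and $\delta$.

It remains to replace these vectors by a test family. The restrictions of $G$ to the blocks, translated to $[0,L]^2$, have compact closure in the uniform norm. The argument above applies to each kernel in that closure. For each one, approximate $z_r(s)$ uniformly by finitely supported measures that are piecewise constant in $(r,s)$. After increasing $C$ by one, (3.8) and the bound $\|z_r(s)\|\le r_0+1$ hold for this choice on a neighborhood of the kernel. Finitely many neighborhoods cover the closure. Using the corresponding choices on the blocks, and $z_r(s)=\delta_s/(1+r)$ for $s<t_1$, gives a test family.

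By the Cauchy–Schwarz inequality, $|k|\le C(r_0)$ everywhere. So pairs $(t,s)$ not lying in a common block contribute at most $C(r_0)$ per block to $\iint\Sigma^0k$. Also $\int_I|\Theta_\tau|^2\le2\int_{I'}|\Theta^I|^2+C_\tau$. Proposition 3.1 now yields
$$\limsup_{T\to\infty}\frac1T\int^T|\Theta_\tau|^2\le C\delta+\frac{C(r_0,\tau)}L.$$
Let $L\to\infty$ and then $\delta\to0$. This proves part 1 of Theorem 1.1. ∎

## 4. From detailed balance to equilibrium

Apply part 1 to a summable combination of the $|\Theta_\tau|^2$ with $\tau$ rational. There is then a set of times of density one along which all of them tend to zero. By the Arzelà–Ascoli theorem, translates of $G$ along this set have locally uniform limits on $\mathbb R^2$.

By dominated convergence, each limit solves (1.1) with lower limits $-\infty$, has energy $E$, and satisfies the FMC. It also satisfies the *detailed balance condition*
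$$\int\prod_{a=1}^qG(t,s_a)\,dt\in\mathbb R\qquad\text{for all }s_a\in\mathbb R\text{, whenever }J_q\ne0. \tag{4.1}$$
Part 2 of Theorem 1.1 is therefore a consequence of the following.

**Proposition 4.1.** *Every such limit is a thermal solution.*

In this section $G$ denotes the limit, and kernels are identified with bounded operators on $L^2(\mathbb R)$. Let $R$ and $\Gamma_+$ be the parts of $A$ and $\Gamma$ supported in $t>s$, and let $D=\partial_t+\Gamma_+$. By (1.3) and (2.3),
$$G=R\Sigma R^{\mathrm T},\qquad R+R^{\mathrm T}=A,\qquad DR=1,\qquad RD=1\ \text{ on }C_c^\infty. \tag{4.2}$$

Define $\mathcal H$ and $n$ as in (3.7), with $I=\mathbb R$. For $u\in\mathcal H$ let $\hat u(t)=\langle\delta_t,u\rangle$. The map $u\mapsto\hat u$ is injective, and it is bounded into $L^2\cap L^\infty$. By Lemma 2.1(a), the curve $\delta_t$ is analytic, and $\hat u$ extends holomorphically to a fixed strip with bound $C\|u\|$.

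Taking $s_2=\dots=s_q$ in (4.1) shows that
$$Y:=\bar G\Sigma=G\bar\Sigma. \tag{4.3}$$

### 4.1. An index argument

**Lemma 4.2.** *$Y\neq0$. Moreover, $\|Y(\cdot,s)\|_\infty$ does not tend to zero as $s\to+\infty$, nor as $s\to-\infty$.*

*Proof.* Limits of translates of $G$ have all the properties listed above, so the first assertion implies the second.

Suppose $Y=0$, so that also $\bar\Sigma G=Y^*=0$. The kernel $F=\Gamma_+-\bar\Sigma/2$ is antisymmetric. Put $\mathcal D=\partial_t+F$. By (4.2),
$$\mathcal D(2R-\bar G)=2-\bar\Sigma(R^{\mathrm T}+R)+\tfrac12\bar\Sigma\bar G=2-\tfrac12\bar\Sigma G=2.$$
Thus $\mathcal D:H^1\to L^2$ is onto. Since $\mathcal D^{\mathrm T}=-\mathcal D$, it is also injective.

The operators $F$ and $(\partial_t\pm1)^{-1}$ commute with $1_{t>0}$ modulo compact operators. For an invertible $U$ with this property, let $\iota(U)$ be the Fredholm index of its compression to $L^2(\mathbb R_+)$. Then $\iota$ is additive and changes sign under transposition. Also $\iota(1+xy)=\iota(1+yx)$ when $x,y$ commute with $1_{t>0}$ modulo compact operators.

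Set $U_\pm=\mathcal D(\partial_t\pm1)^{-1}$. We have
$$U_+^{\mathrm T}=1+(\partial_t-1)^{-1}(F+1),\qquad U_-=1+(F+1)(\partial_t-1)^{-1},$$
so $\iota(U_-)=-\iota(U_+)$. But $U_-=U_+(\partial_t+1)(\partial_t-1)^{-1}$, and the symbol of $(\partial_t+1)(\partial_t-1)^{-1}$ has winding number $\pm1$. Hence $2\iota(U_+)=\pm1$, which is impossible. ∎

### 4.2. A density lemma

Fix $q\ge4$ with $J_q\ne0$. Let $\mathcal G=\operatorname{ran}G^{1/2}$ and $\mathcal S=\operatorname{ran}\Sigma^{1/2}$. These are the reproducing kernel spaces of $G$ and $\Sigma$. Thus $\mathcal G=\{\widehat{n^{1/2}u}:u\in\mathcal H\}$, and any product of $q-1$ elements of $\mathcal G$ lies in $\mathcal S$ [Ar].

We use two standard facts about bounded operators:

- If $MM^*\le CG$, then $\operatorname{ran}M\subset\operatorname{ran}G^{1/2}$ [Do].
- If $G\ge0$ and $GM$ is self-adjoint, then $GM\le\|M\|G$ [Re].

By (4.2), $R\mathcal S\subset\mathcal G$. By (4.3), $\bar G\Sigma\bar G=G\bar\Sigma\bar G\le CG$, so $\bar G\mathcal S\subset\mathcal G$. Hence $R^{\mathrm T}=\frac12(G+\bar G)-R$ also maps $\mathcal S$ into $\mathcal G$.

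Let $\mathcal G_0$ be the space of real functions in $\mathcal G$. It contains every $Y(\cdot,s)$, and we have shown that
$$R(f_1\cdots f_{q-1}),\ R^{\mathrm T}(f_1\cdots f_{q-1})\in\mathcal G_0\qquad\text{for }f_1,\dots,f_{q-1}\in\mathcal G_0. \tag{4.4}$$

**Lemma 4.3.** *The space $\mathcal G_0$ is dense in real $L^q(\mathbb R)$. Products of $q-1$ of its elements span a dense subspace of $L^2(\mathbb R)$.*

*Proof.* *A weight.* We choose nonzero $f_k\in\mathcal G_0$ as follows. The sequence contains very small multiples of the members of a countable, uniformly dense subset of $\mathcal G_0$. It also contains functions $Y(\cdot,s)$ with supremum bounded below, for a sparse set of $s$ unbounded in both directions. These exist by Lemma 4.2. They are uniformly Lipschitz and decay rapidly away from $s$. By Vitali's theorem they tend to zero locally uniformly in the strip.

We can thus arrange that $p=\sum_kf_k^{q-2}$ is bounded, analytic, and not integrable at either end of $\mathbb R$. Put $w_k=f_k^{q-2}/p$. These functions are bounded and meromorphic, hence analytic. They are not constant, since $f_k^{q-2}$ is integrable.

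Let $\mathcal M$ be the closure of $\mathcal G_0$ in real $L^2(p\,dt)$. On this $L^2$ space the operator $Kg=R(pg)$ is bounded and injective, with adjoint $K^*g=R^{\mathrm T}(pg)$. By (4.4), the projection onto $\mathcal M$ commutes with $K$. For $f\in\mathcal G_0$ we have $K(w_kf)=R(f_k^{q-2}f)\in\mathcal M$, and so $w_kf\in\mathcal M$. Therefore $\mathcal M$ is invariant under multiplication by bounded Borel functions of the $w_k$.

*Separation of points.* We claim that $t\mapsto(w_k(t))_k$ is injective off a countable set. Apart from countably many $t$, the solutions $t'\ne t$ of $w_1(t')=w_1(t)$ lie on countably many local analytic diffeomorphisms $t'=\sigma(t)$. If the claim fails, one of these has $w_k\circ\sigma=w_k$ for all $k$ at uncountably many points, and hence on an interval.

Shrink the interval so that $p$, $p\circ\sigma$, $f_1$ and $w_1'$ do not vanish on it. Put $\varrho=p^{-1/(q-2)}$. Then $|\varrho f|\circ\sigma=|\varrho f|$ for all $f\in\mathcal G_0$. Two real linear functionals of equal modulus agree up to sign. It follows that, almost everywhere on the interval and with one fixed sign,
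$$(\varrho g)\circ\sigma=\pm\varrho g\qquad\text{for all }g\in\mathcal M. \tag{4.5}$$

Take $g=K(1_{\{w_1>w_1(t_0)\}}f_1)$, with $t_0$ in the interval. Since $DR=1$, the derivative $g'$ is $pf_11_{\{w_1>w_1(t_0)\}}$ plus a continuous function. Differentiate (4.5) and compare the jumps at $t_0$. This gives $\sigma'(t_0)p(\sigma(t_0))=p(t_0)$.

Thus $\sigma$ is a nonzero translation in the coordinate $y=\int_0^tp$, which ranges over all of $\mathbb R$. As a function of $y$, $w_1$ agrees on an interval with one of its translates. The zeros of $p$ have even order. So near any $y_0$, both functions are analytic in a common odd root of $y-y_0$, and the agreement extends to all $y$. Then $w_1$ is periodic in $y$. This contradicts $0<\int w_1\,dy=\int f_1^{q-2}\,dt<\infty$, and proves the claim.

*Conclusion.* The $w_k$ generate the Borel sets modulo null sets. Since $f_1\neq0$ almost everywhere, $\mathcal M=L^2(p\,dt)$. Hence $p\,\mathcal G_0$ is dense in real $L^2(\mathbb R)$, which gives the second assertion. The operator $R$ is bounded from $L^2$ to $L^q$, and its range contains $C_c^\infty$. So (4.4) gives the first assertion. ∎

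### 4.3. Proof of Proposition 4.1

Let $\Lambda(u_1,\dots,u_q)=\int\prod_a\hat u_a\,dt$, a bounded multilinear form on $\mathcal H$. Condition (4.1) says that
$$\Lambda(nu_1,\dots,nu_q)=\Lambda(\bar nu_1,\dots,\bar nu_q). \tag{4.6}$$
If $\bar nu=0$, then $\hat u$ annihilates all products of $q-1$ elements of $\mathcal G$, so $u=0$ by Lemma 4.3. By conjugation, $n$ is injective too. Hence $\mathcal K=\log(n/\bar n)$ is self-adjoint, and the group $U_y=e^{iy\mathcal K}$ preserves real vectors.

For $u_a$ in bounded spectral subspaces of $\mathcal K$, the entire function $z\mapsto\Lambda(e^{z\mathcal K}u_1,\dots,e^{z\mathcal K}u_q)$ is bounded on vertical strips. By (4.6) it has period $1$, so it is constant. Thus $U_y$ preserves $\int\hat u^q\,dt$. By Lemma 4.3 it induces a surjective isometry of real $L^q(\mathbb R)$.

For $q\ne2$, every such isometry has the form $f\mapsto w\cdot(f\circ\sigma)$ with $w,\sigma$ measurable. This is the Banach–Lamperti theorem [La]. Since the $\delta_t$ are unit vectors, we get
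$$U_{-y}\delta_t=\pm\delta_{\sigma(t)}\qquad\text{for almost every }t.$$
Pair this identity with a nonzero real $u$ and invert $\hat u$ locally. As in Lemma 4.3, the identity then holds on some interval, with a fixed sign and an analytic $\sigma$.

By (1.3), the curve $\delta_t$ has constant speed, since $\|\dot\delta_t\|^2=\Gamma(t,t)=\sum J_q^2$. Hence $\sigma(t)=\pm t+c$, and by analyticity the identity holds for all $t$. Because $U_y=U_{y/2}^2$, both signs are positive. That is, $U_y\delta_t=\delta_{t+c(y)}$.

By the FMC, $c(y)$ is uniquely determined and is bounded near $y=0$. It is additive, so $c(y)=\beta y$ for some real $\beta$.

If $\beta\ne0$, then $\delta_t=e^{it\mathcal K/\beta}\delta_0$. Since $2n=1+\tanh(\mathcal K/2)$, formula (3.7) becomes (1.4), with $\mu$ the spectral measure of $\mathcal K/\beta$ at $\delta_0$.

If $\beta=0$, then $\mathcal K=0$ and $G=A$. Equation (1.3) is then closed and translation invariant. By Gronwall's lemma in $t-s$ it has a unique solution, which is therefore stationary. This is (1.4) with $\beta=0$. ∎

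## 5. Example: preparation near infinite temperature

We prove Theorem 1.2. Let $\Phi(x)=\sum_qJ_q^2x^{q-1}$, so that $|\Phi(x)|\le C|x|^3$ for $|x|\le1$. When $\zeta=0$ the solution is $g_0(t-s)$, where $g_0$ is real and even and
$$g_0'(t)=-\int_0^t\Phi(g_0(t-u))g_0(u)\,du,\qquad g_0(0)=1. \tag{5.1}$$
By Appendix B, $|g_0(t)|\le C_0e^{-2\lambda|t|}$ for some $\lambda>0$.

**Lemma 5.1.** *For fixed $W$, $\ \sup_{|t-s|\le W}|G(t,s)-g_0(t-s)|\to0$ as $\zeta_0\to0$.*

*Proof.* On a bounded time interval this follows from (2.4). By (1.3) and Gronwall's lemma, it then suffices to show that $\operatorname{Im}G$ is small on $[t,t+W]^2$, uniformly in $t\ge t_1$. Let $v$ be the normalized indicator function of a subinterval of $[t,t+W]$ of fixed small length, and let $s\in[t,t+W]$. By Lipschitz continuity, it is enough to bound $f=\operatorname{Im}G[\delta_s,v]$.

Follow the given protocol until time $t+W$. On $[t+W,t+2W]$ reverse the couplings. During this interval couple each site to one new mode, a *probe*, with amplitude $\sqrt\varepsilon\,v(t+u)$ at time $t+2W-u$. On $[t+2W,t+3W]$ reverse the couplings again and disconnect the probes. By Lemma 2.1(b), corresponding vectors $\psi$ on these three intervals differ by $O(\sqrt\varepsilon)$.

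In the finite model, the system starts with its maximal entropy $N\log2$. By Lemma A.2 it loses at most $CN\zeta_0$ up to time $t_1$. After that, the joint entropy of system and probes is constant. So at time $t+2W$,
$$S(\text{system})-S(\text{system and probes})\le CN\zeta_0.$$

Remove the probes one at a time and apply Lemma A.1 as in §3.3, taking the test operators from the third interval. With $\alpha=1/(1+r)$, use the test measure $z_r=\alpha(v+2i\alpha f\delta_s)$. Formula (3.1) gives $\mathcal F_r(v,z_r)=4\alpha^3f^2$, whose integral over $r$ is $2f^2$. Therefore
$$\tfrac12\varepsilon f^2\le C\varepsilon^{3/2}\log(1/\varepsilon)+C\zeta_0,$$
uniformly in $t$. Take first $\varepsilon$ and then $\zeta_0$ small. ∎

*Proof of Theorem 1.2.* Suppose that $|G(t,s)|\le2C_*e^{-\lambda|t-s|}$ on $[0,T]^2$, with $C_*\ge C_0$ to be chosen. Put $\mathcal E=\Sigma-\Phi(g_0(t-s))$. For $|t-s|>W\ge t_1$ we have $|\mathcal E|\le CC_*^3e^{-3\lambda|t-s|}$. Given $\theta>0$, choose $W$ large, and then choose $\zeta_0$ small by Lemma 5.1. We obtain $|\mathcal E|\le\theta e^{-2\lambda|t-s|}$ on $[0,T]^2$, with choices independent of $T$.

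Let $R$, $R_0$ and $\mathcal E_+$ be the parts of $A$, $g_0(t-s)$ and $\operatorname{Re}\mathcal E$ supported in $t>s$. By (1.3), $R=R_0-R_0\mathcal E_+R$. For small $\theta$ this gives $|R(t,s)|\le2C_0e^{-3\lambda(t-s)/2}$. Also $|\Sigma|\le C_1e^{-2\lambda|t-s|}$, with $C_1$ independent of $C_*$.

By (2.3), $G=A(t,0)A(s,0)+R\Sigma R^{\mathrm T}$. Hence $|G|\le C_2e^{-\lambda|t-s|}$ on $[0,T]^2$, with $C_2$ independent of $C_*$. Take $C_*=\max(C_0,C_2)$. By continuity in $T$, the bound holds for all times. ∎

## Appendix A. Two entropy inequalities

All states here are even. In a Jordan–Wigner representation, the fermionic marginals below are then ordinary partial traces.

Let $\rho$ be a state of finite rank, and let $\sigma\ge0$ have support containing that of $\rho$. Let $\Delta X=\sigma X\rho^{-1}$ act on the Hilbert–Schmidt operators that vanish on $\ker\rho$. The relative entropy is
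$$D(\rho\|\sigma)=-\langle\rho^{1/2},(\log\Delta)\rho^{1/2}\rangle=\int_0^\infty\Big[\langle\rho^{1/2},(\Delta+r)^{-1}\rho^{1/2}\rangle-\frac1{1+r}\Big]dr.$$
Completing the square with the vector $Z\rho^{1/2}$ gives Kosaki's bound [Ko]:
$$\langle\rho^{1/2},(\Delta+r)^{-1}\rho^{1/2}\rangle\ge2\operatorname{Re}\operatorname{Tr}\rho Z-\operatorname{Tr}\sigma ZZ^*-r\operatorname{Tr}\rho Z^*Z. \tag{A.1}$$

**Lemma A.1.** *Let $\rho$ be a state of finite rank of a mode $b$ and further modes $\mathcal C$, with purification $\Psi$. Let $a$ be the annihilation operator of $b$. Let $x$ and $y_r$ be odd operators of $\mathcal C$ with*
$$\|x\|\le M,\qquad\|y_r\|\le\frac M{1+r},\qquad\|(a-x)\Psi\|\le\delta\le M\le1.$$
*Put*
$$Q_r=2\operatorname{Re}\langle y_r\Psi,x\Psi\rangle-\|y_r^*\Psi\|^2-r\|y_r\Psi\|^2-\frac{\|x\Psi\|^2}{1+r}.$$
*Then for $r_*\ge1$,*
$$S(\mathcal C)-S(b\,\mathcal C)\ge\int_0^{r_*}Q_r\,dr-C(M\delta+M^4)\log(1+r_*)-\frac1{r_*}.$$

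*Proof.* The left side is $D(\rho\|\sigma)$ for $\sigma=1_b\otimes\rho_{\mathcal C}$. Let $\alpha=1/(1+r)$. For $r>r_*$ take $Z=\alpha$. The right side of (A.1) is then $\alpha-\alpha^2$, which accounts for the last term.

For $r\le r_*$ take $Z=\alpha aa^*+\alpha x^*a+a^*y_r$. Put $\nu=\|a\Psi\|^2$ and $c=\operatorname{Re}\langle x\Psi,a\Psi\rangle$. Then
$$\begin{aligned}
\operatorname{Re}\operatorname{Tr}\rho Z&=\alpha(1-\nu+c)+\operatorname{Re}\langle a\Psi,y_r\Psi\rangle,\\
\operatorname{Tr}\sigma ZZ^*&=\alpha^2(1+\|x\Psi\|^2)+\|y_r^*\Psi\|^2,\\
\operatorname{Tr}\rho Z^*Z&\le\alpha^2(1-\nu+2c+4M^4)+\|y_r\Psi\|^2.
\end{aligned}$$
Both $\nu$ and $c$ equal $\|x\Psi\|^2+O(M\delta)$. So the right side of (A.1) is at least $\alpha+Q_r-C\alpha(M\delta+M^4)$. Integrate over $r$. ∎

**Lemma A.2.** *Let $B$ be a finite set of modes in a pure state $\Psi$ evolving under an even Hamiltonian. Terms acting only on $B$, or only on its complement, do not change $S(B)$. Consider a term $i\lambda\eta\varphi(b)$, where $\eta$ is an odd self-adjoint unitary of the complement and $b$ is a normalized linear combination of the modes of $B$. If $b$ has occupation at most $\nu\le1$, this term contributes at most $C|\lambda|\sqrt\nu\log(2/\nu)$ to $|dS(B)/dt|$.*

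*Proof.* Let $\rho$ be the state of $B$, and let $\rho'$ be its marginal with $b$ removed. Logarithms are taken on supports. We have $dS/dt=-2\operatorname{Re}\langle(\log\rho)\Psi,\dot\Psi\rangle$, which gives the first assertion. The term in question commutes with $\log\rho'$. So its contribution is at most $2|\lambda|\,\|(\log\rho-\log\rho')\Psi\|$.

Let $w$ be the state of $b$ with occupation $\nu/2$, and put $\sigma=w\otimes\rho'$. Then $\|(\log w)\Psi\|^2\le C\nu\log^2(2/\nu)$. Moreover
$$\|(\log\rho-\log\sigma)\Psi\|^2=\int\log^2x\,dm(x),$$
where $m$ is the spectral measure of $\Delta$ at $\rho^{1/2}$.

We have $\int x\,dm\le1$. Since $\rho\le2(1\otimes\rho')\le4\sigma/\nu$, we also have $\int x^{-1}dm\le4/\nu$. The triangle inequality for entropy gives
$$-\int\log x\,dm=D(\rho\|\sigma)\le S(b)-\operatorname{Tr}\rho\log w\le C\nu\log(2/\nu).$$
Finally, integrate the elementary bound
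$$\log^2x\le C\log(2/\nu)\,(x-1-\log x)+C\nu^2/x,$$
in which the first term suffices for $x\ge(\nu/2)^4$ and the second for $x<(\nu/2)^4$. ∎

## Appendix B. Decay at infinite temperature

**Lemma B.1.** *If $J_2=0$ and $\Phi\neq0$, the solution of (5.1) decays exponentially.*

*Proof.* Let $\mu$ be the even spectral measure of $g_0$. By Lemma 2.1(a) it has all moments. The spectral measure of $\Phi(g_0)$ is $\nu=\sum J_q^2\mu^{*(q-1)}$. If $m(z)$ is the Laplace transform of $\Phi(g_0)$, then that of $g_0$ is $1/(z+m(z))$.

*Integrability.* Take $f=\xi(0)$ in (2.2) and pair with $e_0$. This gives $\int_0^\infty g_0\Phi(g_0)\le\|\xi(0)\|$. Thus $\Phi(g_0)\in L^2$, and $\nu$ is absolutely continuous. The boundary values of $\operatorname{Re}(z+m)^{-1}$ then show that $\mu$ has a nonzero absolutely continuous part.

Since $\mu$ is even, for $q\geq4$ the measure $\mu^{*(q-2)}$ dominates a multiple of Lebesgue measure on some interval $[-2\theta,2\theta]$. Hence
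$$\operatorname{Re}m(x+i\omega)\ge c\,\mu([\omega-\theta,\omega+\theta]),\qquad0<x<\theta. \tag{B.1}$$

Let $I_k=[k\theta,(k+1)\theta)$. Because $\operatorname{Re}(z+m)^{-1}\le1/\operatorname{Re}m$, the Poisson integral of $\mu$ is at most $C/\mu(I_k)$ on $I_k$. So the restriction of $\mu$ to $I_k$ has a density whose $L^2$ norm is bounded uniformly in $k$. Its Fourier transform is bounded in $L^2$ by $C$, and in $L^\infty$ by $\mu(I_k)=O(|k|^{-6})$. Interpolating and summing, we get $g_0\in L^3$. Hence $\Phi(g_0)\in L^1$.

Now $m$ is continuous on the closed right half-plane. By (B.1), $\operatorname{Re}m(i\omega)>0$ at distance less than $\theta$ from $\operatorname{supp}\mu$. Every point where it is positive belongs to that support. So it is positive everywhere, and $z+m(z)\neq0$ for $\operatorname{Re}z\ge0$. For an integrable memory kernel, this condition implies that the solution of the linear equation (5.1) is integrable, by the Paley–Wiener theorem [GLS, Ch. 3]. Thus $g_0\in L^1$.

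*Exponential decay.* Let $g_W$ solve the linear equation with kernel $\Phi(g_0)1_{[0,W]}$. As $W\to\infty$, a Neumann series gives $g_W\to g_0$ in $L^1(\mathbb R_+)$. For large $W$ the function $g_W$ decays exponentially. Indeed, its kernel has compact support, and the corresponding function $z+m(z)$ has no zeros in a slightly larger half-plane. We have
$$g_0=g_W-g_W*\big(\Phi(g_0)1_{(W,\infty)}\big)*g_0,$$
and $|\Phi(g_0)|\le\theta_W|g_0|$ on $(W,\infty)$, with $\theta_W\to0$.

Put $b=\|g_0\|_{L^1(\mathbb R_+)}+1$. Choose $W$ large, with $4b^2\theta_W<1$, and then $\kappa>0$ with $\|e^{\kappa t}g_W\|_1\le b$. The function $M(T)=\int_0^Te^{\kappa t}|g_0|\,dt$ satisfies $M\le b+b\theta_WM^2$. By continuity, $M\le2b$ for all $T$. Since $g_0$ is Lipschitz, it decays exponentially pointwise. ∎

## References

[Ar] N. Aronszajn, Theory of reproducing kernels, *Trans. Amer. Math. Soc.* 68 (1950).

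[BC] J. Berges and J. Cox, Thermalization of quantum fields from time-reversal invariant evolution equations, *Phys. Lett. B* 517 (2001).

[BJS] R. Bhattacharya, D. P. Jatkar and N. Sorokhaibam, Quantum quenches and thermalization in SYK models, arXiv:1811.06006.

[Br] S. Bravyi, Upper bounds on entangling rates of bipartite Hamiltonians, *Phys. Rev. A* 76 (2007).

[CT] J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* 34 (1973).

[CZZ] Y. Cai, Y. Zhan and A. Zlokapa, Fast mixing of the SYK model at high temperatures, arXiv:2610.05953.

[D] P. Danielewicz, Quantum theory of nonequilibrium processes I, II, *Ann. Phys.* 152 (1984).

[Do] R. G. Douglas, On majorization, factorization, and range inclusion of operators on Hilbert space, *Proc. Amer. Math. Soc.* 17 (1966).

[DV] L. Desvillettes and C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, *Invent. Math.* 159 (2005).

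[EKSS] A. Eberlein, V. Kasper, S. Sachdev and J. Steinberg, Quantum quench of the Sachdev–Ye–Kitaev model, *Phys. Rev. B* 96 (2017), 205123.

[FS] A. Figotin and J. H. Schenker, Hamiltonian structure for dispersive and dissipative dynamical systems, *J. Stat. Phys.* 128 (2007).

[GBEK] C. Gramsch, K. Balzer, M. Eckstein and M. Kollar, Hamiltonian-based impurity solver for nonequilibrium dynamical mean-field theory, *Phys. Rev. B* 88 (2013).

[GKKR] A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Dynamical mean-field theory of strongly correlated fermion systems and the limit of infinite dimensions, *Rev. Mod. Phys.* 68 (1996).

[GLS] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[HKT] R. Haag, D. Kastler and E. B. Trych-Pohlmeyer, Stability and equilibrium states, *Comm. Math. Phys.* 38 (1974).

[IKV] Yu. B. Ivanov, J. Knoll and D. N. Voskresensky, Resonance transport and kinetic entropy, arXiv:nucl-th/9905028.

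[KB] L. P. Kadanoff and G. Baym, *Quantum Statistical Mechanics*, Benjamin, 1962.

[Ki] T. Kita, Entropy in nonequilibrium statistical mechanics, arXiv:cond-mat/0611270.

[Ko] H. Kosaki, Relative entropy of states: a variational expression, *J. Operator Theory* 16 (1986).

[L] J. C. Louw, Analytical solutions to the non-equilibrium Green's functions in large-$q$ SYK models, arXiv:2609.16438.

[La] J. Lamperti, On the isometries of certain function-spaces, *Pacific J. Math.* 8 (1958).

[LK] J. C. Louw and S. Kehrein, Thermalization of many many-body interacting Sachdev–Ye–Kitaev models, *Phys. Rev. B* 105 (2022), 075117.

[NO] A. Nishiyama and A. Ohnishi, Entropy current for the relativistic Kadanoff–Baym equation and H-theorem in $O(N)$ theory with NLO self-energy of $1/N$ expansion, arXiv:1006.1124.

[NSY] B. Nachtergaele, R. Sims and A. Young, Lieb–Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems, *Contemp. Math.* 717 (2018).

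[Re] W. T. Reid, Symmetrizable completely continuous linear transformations in Hilbert space, *Duke Math. J.* 18 (1951).
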